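\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fii}{\mathfrak i}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tS}{\widetilde S}
\newcommand{\Wb}{\overline W}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Hom}{Hom}
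\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Integration of derivations for Lie $n$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite-dimensional Lie $n$-algebra $\g$, we construct a finite-dimensional strict Lie $n$-group $\Aut(\g)$ that represents the homotopy automorphisms of $\g$ and integrates the derivation Lie $n$-algebra $\Der(\g)$. Its differentiation is quasi-isomorphic to $\Der(\g)$ for all $n$, and isomorphic to it for $n\le3$. This bound is sharp: there is a Lie $4$-algebra whose derivations are not the differentiation of any simplicial Lie group. If weak Lie $n$-groups are allowed, the isomorphism can be achieved for all $n$.
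\end{abstract}

\section{Introduction}

Lie $n$-algebras, that is, $L_\infty$-algebras concentrated in degrees $0,\dots,n-1$, describe infinitesimal symmetries in higher geometry; see \cite{BC} for $n=2$. The homotopy derivations \cite{DL} of a Lie $n$-algebra $\g$ form a strict Lie $n$-algebra $\Der(\g)$. For $n=1$ this is the Lie algebra of the automorphism group. For $n=2$, Lang, Liu and Sheng \cite[Theorem 5.1]{LLS} proved that it is the differentiation of a crossed module of Lie groups, made of the weak automorphisms of $\g$ and the homotopies between them. This $2$-group also appears in the work of Zucchini \cite{Zuc}.

For larger $n$, two kinds of results are available. The first integrates an arbitrary Lie $n$-algebra. Henriques \cite{Hen} obtained an infinite-dimensional Lie $\infty$-group, and Rogers and Wolfson \cite{RW} a finite-dimensional one. These are weak groups, they need not admit an $n$-truncation, and when applied to $\Der(\g)$ they do not recover the automorphism group of $\g$. In \cite{JKPS}, dg Lie algebras are integrated to objects of another type, namely groups in dg manifolds. The second kind of result concerns homotopy automorphisms. For minimal models in rational homotopy theory, the group of components is algebraic, and suitable covers of the classifying space are modelled by nilpotent dg Lie algebras of derivations \cite{Sul,FFM,BZ}. Ginot and Yalin \cite{GY} study the tangent Lie algebra of the derived prestack of homotopy automorphisms for general algebraic structures. To our knowledge, a finite-dimensional strict automorphism $n$-group has not been constructed for $n\ge3$.

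The familiar device of taking automorphisms over the polynomial forms on simplices does not solve this problem. The resulting groups are infinite-dimensional in general, and they may have the wrong homotopy type. For the acyclic Lie $2$-algebra $\R\xrightarrow{\id}\R$, for instance, one gets the constant simplicial group $\R^\times$.

In this paper, we treat all $n$, with no minimality or nilpotency assumption. By a strict Lie $n$-group we mean a simplicial Lie group whose Moore complex lies in degrees $0,\dots,n-1$. We prove three statements.
\begin{itemize}
\item There is a canonical strict Lie $n$-group $\Aut(\g)$ whose vertices are exactly the weak automorphisms of $\g$. It consists of linear algebraic groups, and it represents the homotopy automorphisms of $\g\otimes R$ for every commutative algebra $R$ (Theorem \ref{thm:group}). Its differentiation is quasi-isomorphic to $\Der(\g)$, and isomorphic to it for $n\le3$ (Theorem \ref{thm:main}). For $n=2$ it is the crossed module of \cite{LLS}.
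\item For $n\ge4$, no choice of strict group can replace the quasi-isomorphism by an isomorphism in general (Theorem \ref{thm:no}).
\item For all $n$, the classifying space of $\Aut(\g)$ contains an equivalent weak Lie $n$-group, with the same $1$-simplices, whose differentiation is isomorphic to $\Der(\g)$ as a Lie $n$-algebra (Theorem \ref{thm:weak}).
\end{itemize}
The idea is to replace $\g$ by Quillen's simplicial Lie algebra model. This model is infinite-dimensional, but it is filtered by levelwise finite-dimensional subspaces, each of which has the homology of $\g$. Requiring automorphisms to preserve the filtration then gives finite-dimensional groups without changing the homotopy type.

Section 2 collects the background. In Section 3, we define $\Der(\g)$ and build the filtered model. In Section 4, we construct $\Aut(\g)$, and in Section 5 we differentiate it. Section 6 contains the counterexample and the weak integration.

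\section{Preliminaries}

Vector spaces are real and gradings are homological, so our $\g_1$ is the $\g_{-1}$ of \cite{LLS}. For a complex $K$, the subcomplex $\tau K$ consists of the positive degrees and the cycles of degree $0$. The letter $R$ denotes a commutative unital $\R$-algebra, and $W_R=W\otimes R$.

\medskip\noindent$\bullet$ {\bf Lie $n$-algebras}

\begin{defi}
A {\bf Lie $n$-algebra} is a finite-dimensional graded vector space $\g=\g_0\oplus\dots\oplus\g_{n-1}$ with a square-zero coderivation $Q$ of degree $-1$ on the coalgebra $C(\g)=\bigoplus_{p\ge1}\Sym^p(s\g)$. A {\bf homomorphism} is a map of these dg coalgebras.
\end{defi}

We use the same terminology for infinite-dimensional $L_\infty$-algebras and over $R$. A homomorphism is invertible if its linear part is. We need the minimal model theorem \cite[Section 4]{Kon}: every $L_\infty$-algebra over $\R$ is isomorphic to the direct sum of an $L_\infty$-algebra with zero differential and an acyclic complex with no other brackets, and every quasi-isomorphism has a homotopy inverse. Here a homotopy between homomorphisms to $L$ is a homomorphism to $L\otimes\R[t,dt]$.

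\medskip\noindent$\bullet$ {\bf Strict Lie $n$-groups}

The Moore complex of a simplicial group or vector space $G$ is $N_kG=\bigcap_{i\ge1}\ker d_i$, with $\partial=d_0$. We put $B_kG=\partial N_{k+1}G$, and we write $\Gamma$ for the Dold--Kan inverse of $N$. If $\fs$ is a simplicial Lie algebra, the shuffle map makes $N\fs$ a dg Lie algebra. For $a\in N_0\fs$ and $u,v\in N_1\fs$, its bracket is
\begin{equation}\label{eq:shuffle}
\llbracket a,u\rrbracket=[s_0a,u],\qquad \llbracket u,v\rrbracket=[s_1u,s_0v]+[s_1v,s_0u].
\end{equation}
The functor $N$ from simplicial Lie algebras to non-negatively graded dg Lie algebras preserves fibrations and weak equivalences. It has a left adjoint $N^*$, which sends the free dg Lie algebra on a complex $P$ to the levelwise free Lie algebra on $\Gamma P$ \cite[I.4]{Qui}.

\begin{defi}
A {\bf strict Lie $n$-group} is a simplicial finite-dimensional Lie group $G$ with $N_kG=1$ for $k\ge n$. Its {\bf differentiation} is the dg Lie algebra $N\Lie G$.
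\end{defi}

For $n=2$ and $n=3$, these are crossed modules and $2$-crossed modules of Lie groups \cite{Con,Jur}.

An algebraic group is an affine group scheme of finite type over $\R$. Its real points form a Lie group with the same Lie algebra. We use three standard facts. A homomorphism of affine group schemes with trivial kernel is a closed immersion. The exponential map of a unipotent group is an isomorphism of schemes. A quotient by a normal unipotent subgroup is surjective on $R$-points.

\medskip\noindent$\bullet$ {\bf Mapping spaces of simplicial vector spaces}

An $m$-simplex of $\Map(W,W')$ is a simplicial linear map $f:\R[\Delta^m]\otimes W\to W'$. Equivalently, it is a {\bf family} of linear maps $f_\theta:W_k\to W'_k$, indexed by the maps $\theta:[k]\to[m]$, with $\alpha^*f_\theta=f_{\theta\alpha}\alpha^*$ for all simplicial operators $\alpha$. Families are composed by $(fg)_\theta=f_\theta g_\theta$.

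The functor $\Map$ preserves weak equivalences in both variables. It turns injections in the first variable, and surjections in the second, into Kan fibrations. A linear map is a Kan fibration if and only if it is onto on $N_k$ for $k\ge1$ \cite{GJ}. By the Eilenberg--Zilber theorem, evaluation and the shuffle map $\nabla$ give a quasi-isomorphism
\[
\rho:N\Map(W,W')\longrightarrow\tau\Hom(NW,NW').
\]

We call $f$ {\bf special} if $Nf$ factors through the Alexander--Whitney map
\[
AW:N(\R[\Delta^m]\otimes W)\longrightarrow N\R[\Delta^m]\otimes NW.
\]
Special families form a simplicial subspace $\Sp(W,W')$ containing all vertices. This is the usual way to turn dg algebras into simplicial algebras; compare \cite{SS}.

\begin{lem}\label{lem:lin}
\begin{enumerate}
\item[\rm(a)] If $N_kW'=0$ for $k\ge n$, then $N_k\Map(W,W')=0$ for $k\ge n$.
\item[\rm(b)] The restriction of $\rho$ to $N\Sp(W,W')$ is an isomorphism. Hence $\Sp(W,W')\subset\Map(W,W')$ is a weak equivalence.
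\item[\rm(c)] If $W''\to W$ is onto, a family is special if and only if its pullback to $W''$ is special.
\item[\rm(d)] Special $R$-linear endomorphisms of $W_R$ are closed under composition. One whose vertices are invertible has a special inverse, and one whose vertices are the identity is unipotent.
\end{enumerate}
\end{lem}
\begin{proof}
(a) An element of $N_k\Map(W,W')$ is a chain map to $NW'$ from $N\big((\R[\Delta^k]/\R[\Lambda^k_0])\otimes W\big)$. This complex is acyclic and vanishes below degree $k-1$. So it is spanned by elements of degree $\ge k$ and their boundaries, and for $k\ge n$ these are sent to zero.

(b) Since $AW\circ\nabla=\id$, the space $\Sp(W,W')_m$ is the space of all chain maps $N\R[\Delta^m]\otimes NW\to NW'$. Thus $\Sp(W,W')=\Gamma\tau\Hom(NW,NW')$, and $\rho$ is evaluation on the top cell, which is the Dold--Kan isomorphism.

(c) The kernel of $AW$ is a natural direct summand, so the kernel for $W''$ maps onto the kernel for $W$.

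(d) By naturality and coassociativity of $AW$, composition of special families is the cup product of degree $0$ cycles in the dg algebra $\Hom(N\R[\Delta^m],\End_R(NW_R))$. The cochains vanishing on the vertices form a nilpotent ideal, and the inverse of an invertible cycle is a cycle.
\end{proof}

\section{Derivations and a simplicial model of a Lie $n$-algebra}

From now on, $\g$ is a Lie $n$-algebra. Put $P^p=s^{-1}\Sym^p(s\g)$, with the differential induced by that of $\g$, and $P=\bigoplus_{p\ge1}P^p$. Then $P^1=\g$, and $P^p$ is finite-dimensional and lies in degrees $\ge p-1$. Taylor coefficients identify the coderivations of $C(\g)$ with $\Hom(P,\g)$. They form a dg Lie algebra with differential $\partial=[Q,\cdot]$.

\begin{defi}
The {\bf derivation Lie $n$-algebra} of $\g$ is $\Der(\g)=\tau\,\mathrm{Coder}(C(\g))$. We denote by $\Aut_0(\g)(R)$ the group of invertible homomorphisms $\g_R\to\g_R$ over $R$.
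\end{defi}

The dg Lie algebra $\Der(\g)$ is finite-dimensional and lies in degrees $0,\dots,n-1$. For $n\ge2$, we have $\Der_{n-1}(\g)=\Hom(\g_0,\g_{n-1})$. The functor $\Aut_0(\g)$ is an algebraic group with Lie algebra $\Der_0(\g)$. For $n=2$, these are the objects $\Der(\g)$ and $\Aut^0(\g)$ of \cite{LLS}.

Let $M=\cL C(\g)$ be Quillen's cobar construction. It is the free graded Lie algebra on $P$, with the differential given by $Q$ and the coproduct. Dg Lie algebra maps $M\to L$ correspond to homomorphisms $\g\to L$. Give $P^p$ {\bf weight} $p$, let brackets add weights, and let $F_pM$ be the part of weight $\le p$. Let $M^p$ be the subalgebra generated by $P^1,\dots,P^p$. Both $F_pM$ and $M^p$ are subcomplexes.

Put $\tS=N^*M$ and $\tS^p=N^*M^p$, and let $\eta:M\to N\tS$ be the unit. The algebra $M$ is built by attaching its generators in order of degree, and $N^*$ preserves these pushouts. Therefore $\tS$ is cofibrant, and $\tS_k$ is the free Lie algebra on the degeneracies of the elements $\eta(x)$, where $x$ runs through a homogeneous basis of $P$. These generators inherit weights. The subspaces $F_p\tS$ of weight $\le p$ are simplicial, because $d_0\eta(x)=\eta(\partial x)$ and the other faces of $\eta(x)$ vanish.

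For a simplicial Lie algebra $\fs$ and $r\ge0$, define a simplicial ideal by
\begin{equation}\label{eq:J}
J^r(\fs)_m=\{x\in\fs_m\mid \theta^*x\in B_r\fs\ \text{ for all }\theta:[r]\to[m]\}.
\end{equation}
Its Moore complex is $N_k\fs$ for $k>r$, is $B_r\fs$ for $k=r$, and is zero for $k<r$. Our model of $\g$ is
\[
S=\tS/J^{n-1}(\tS).
\]
Let $F_pS$ be the image of $F_p\tS$. We also write $\eta$ for the map $M\to NS$, and $j:\g\to NS$ for the corresponding homomorphism.

\begin{lem}\label{lem:S}
\begin{enumerate}
\item[\rm(a)] $N_kS=0$ for $k\ge n$. Each $F_pS_k$ is finite-dimensional, and $F_nS_k$ generates $S_k$.
\item[\rm(b)] $F_1S=\Gamma\g$. The inclusions $F_1S\subset F_pS\subset S$ and the projection $\tS\to S$ are weak equivalences. In particular, $j$ is a quasi-isomorphism.
\item[\rm(c)] $\Aut_0(\g)(R)$ acts faithfully on $S_R$, preserving the filtration.
\end{enumerate}
\end{lem}
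\begin{proof}
(a) The first two assertions are clear. Generators of weight $>n$ come from elements of degree $\ge n$, so they vanish in $S$.

(b) Filter the map $\eta:F_pM\to NF_p\tS$ by weight, and then each quotient by bracket length. These filtrations are finite. The associated graded map consists of weight components of the shuffle maps $\Lie^r(P)\to N\Lie^r(\Gamma P)$, where $\Lie^r$ is the part of length $r$ of the free Lie algebra. These are retracts of the quasi-isomorphisms $P^{\otimes r}\to N((\Gamma P)^{\otimes r})$. So $F_pM\to NF_p\tS$ is a quasi-isomorphism. This is Quillen's argument \cite[I.4]{Qui}.

The associated graded of $M$ for the weight filtration is $\cL C(\g^{\rm ab})$, where $\g^{\rm ab}$ is the complex $\g$ with zero brackets. The counit $\cL C(\g^{\rm ab})\to\g^{\rm ab}$ is a quasi-isomorphism \cite[Section 11.3]{LV}, so $F_pM/F_{p-1}M$ is acyclic for $p\ge2$. Hence the inclusions $\Gamma\g=F_1\tS\subset F_p\tS\subset\tS$ are weak equivalences.

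It follows that $B_{n-1}\tS\cap F_p\tS=B_{n-1}F_p\tS$. Thus the kernel of $NF_p\tS\to NF_pS$ consists of the elements of degree $\ge n$ and their boundaries. It is acyclic because $H_k(\g)=0$ for $k\ge n$, and it is zero for $p=1$. This proves (b).

(c) An automorphism $A$ of $C(\g)_R$ does not increase word length. By functoriality it induces a filtered automorphism $A_S$ of $S_R$, and $N(A_S)\circ j=j\circ A$. The linear part of $j$ is split injective, so the coalgebra map $j$ is injective over $R$. Hence $A_S$ determines $A$.
\end{proof}

\section{The automorphisms of a Lie $n$-algebra}

For a simplicial Lie algebra $\fs$ over $R$, let $\End(\fs)$ be the simplicial monoid of families of Lie $R$-algebra endomorphisms. Since $\tS_R$ is a cofibrant and fibrant model of $\g_R$, the {\bf homotopy automorphisms} of $\g_R$ are, as usual, the submonoid
\[
\hAut(\g_R)\subset\End(\tS_R)
\]
formed by the components of the weak equivalences. In this section, we represent it by a simplicial algebraic group.

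Let $Y^p(R)$ be the simplicial set of families of Lie algebra maps $\tS^p\to S_R$. An $m$-simplex is the same as a dg Lie algebra map $M^p\to N\Map(\R[\Delta^m],S_R)$. By Lemma \ref{lem:lin}(a), the target vanishes in degrees $\ge n$. So generators of weight $>n+1$ impose neither data nor relations, and every family defined on $\tS$ descends to $S$. Therefore
\[
Y^{n+1}(R)=\End(S_R).
\]
We also obtain a map of monoids $\End(\tS_R)\to\End(S_R)$. It is a weak equivalence, because $\tS_R$ is cofibrant and $\tS_R\to S_R$ is a trivial fibration.

For both $S$ and $\tS$, put $D_p=F_{p-1}+\sum_{0<i<p}[F_i,F_{p-i}]$, and define
\[
W^p=F_p\tS/D_p\tS=\Gamma P^p,\qquad V^p=F_pS/D_pS.
\]
The map $W^p\to V^p$ is onto, and $V^p=0$ for $p>n$.

\begin{defi}
A simplex of $\End(S_R)$ is {\bf admissible} if it preserves the filtration and induces a special endomorphism of every $V^p_R$.
\end{defi}

By Lemma \ref{lem:lin}(d), admissible simplices form a simplicial submonoid $E(R)$.

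\begin{lem}\label{lem:tower}
$E(R)$ is a Kan complex, and $E(R)\subset\End(S_R)$ is a weak equivalence.
\end{lem}
\begin{proof}
Let $E^p\subset Y^p=Y^p(R)$ consist of the filtered families for which the induced families $W^q\to V^q_R$ are special for $q\le p$. By Lemma \ref{lem:lin}(c), $E^{n+1}=E(R)$. We show by induction that $E^p\to E^{p-1}$ is a Kan fibration and that $E^p\subset Y^p$ is a weak equivalence. For $p=0$ both spaces are points.

The simplicial subspace $U=\tS^{p-1}+F_p\tS$ satisfies $U/\tS^{p-1}=W^p$. By freeness, a simplex of $Y^p$ is a linear family $U\to S_R$ whose restriction to $\tS^{p-1}$ lies in $Y^{p-1}$. So $Y^p\to Y^{p-1}$ is a pullback of $\Map(U,S_R)\to\Map(\tS^{p-1},S_R)$. It is therefore a Kan fibration, and a principal $T_R$-bundle over its image, where $T=\Map(W^p,S)$.

Consider the quotient
\[
O=\Map(W^p,S/D_pS)\big/\Sp(W^p,V^p).
\]
The inclusion $V^p\subset S/D_pS$ has the acyclic cokernel $S/F_pS$. Together with Lemma \ref{lem:lin}(b), this shows that $O$ is acyclic. The map $T\to O$ is onto on $N_k$ for $k\ge1$, and then also for $k=0$, since $N_0O=\partial N_1O$. So it is levelwise onto, and the inclusion $T^p\subset T$ of its kernel is a weak equivalence. We note for later use that
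\begin{equation}\label{eq:Tp}
\Sp(W^p,F_pS)\subset T^p\subset\Map(W^p,F_pS)\subset T,
\end{equation}
and that all these inclusions are weak equivalences.

Let $Z\subset Y^p$ be the preimage of $E^{p-1}$. By the induction hypothesis, $Z\subset Y^p$ is a weak equivalence. The image $\bar Z$ of $Z$ in $E^{p-1}$ is a union of components. A simplex of $Z$ maps $D_p\tS$ into $(D_pS)_R$, so it induces a family $W^p\to(S/D_pS)_R$. This defines a $T_R$-equivariant map $Z\to O_R$, whose fibre over $0$ is $E^p$. Since $T\to O$ is onto, $E^p\to\bar Z$ is a principal $T^p_R$-bundle, and in particular a Kan fibration. It is a reduction of the principal $T_R$-bundle $Z\to\bar Z$ along a weak equivalence of structure groups. Hence $E^p\subset Z$ is a weak equivalence.
\end{proof}

Let $G(R)\subset E(R)$ consist of the simplices all of whose vertices lie in $\Aut_0(\g)(R)$.

\begin{lem}\label{lem:G}
$G$ is a simplicial algebraic group with $G_0=\Aut_0(\g)$ and $N_kG=1$ for $k\ge n$. The simplices whose vertices have linear part $\id_\g$ form a unipotent subgroup of $G_m$.
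\end{lem}
\begin{proof}
Let $f\in G_m(R)$. By Lemma \ref{lem:lin}(d), $f$ has a special inverse on each $V^p_R$. By induction on $p$, the map $f_\theta$ is then surjective on $(D_pS_k)_R$ and on $(F_pS_k)_R$. A surjective endomorphism of a finitely generated module is bijective. So $f$ is invertible, and its inverse lies in $G_m(R)$.

If the vertices of $f$ have linear part $\id_\g$, they act trivially on $W^p$ and hence on $V^p$. Then $f_\theta$ is unipotent on $V^p$. It is unipotent on $F_pS_k$ by induction, since $[F_i,F_{p-i}]$ is a quotient of $F_i\otimes F_{p-i}$.

Consider the affine group scheme $\Pi_m=\prod GL(F_pS_k)$, with one factor for each $p$ and each $\theta:[k]\to[m]$. By Lemma \ref{lem:S}(c), $\Aut_0(\g)$ is closed in $\Pi_0$. All the conditions defining $G_m$ are therefore closed conditions in $\Pi_m$. By Lemma \ref{lem:S}(a), an element of $S_k$ is determined by its images under the operators $S_k\to S_{n-1}$, and $F_nS_{n-1}$ generates $S_{n-1}$. So the projection
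\[
G_m\longrightarrow\prod_{\theta:[n-1]\to[m]}GL(F_nS_{n-1})
\]
has trivial kernel, and $G_m$ is of finite type. Finally, if $f\in N_kG(R)$ with $k\ge n$, then $f-\id\in N_k\Map(S_R,S_R)=0$.
\end{proof}

\begin{lem}\label{lem:pi0}
Every weak equivalence $S_R\to S_R$ lies in the same component of $\End(S_R)$ as an element of $\Aut_0(\g)(R)$.
\end{lem}
\begin{proof}
By adjunction, $\pi_0\End(S_R)$ is the set of homotopy classes of dg Lie algebra maps $M\to NS_R$. The given weak equivalence corresponds to a quasi-isomorphism $\varphi:\g_R\to NS_R$ over $R$, and an automorphism $A$ corresponds to $jA$.

Over $\R$, write $\g\cong\fm\oplus\mathfrak c$, where $\fm$ has zero differential and $\mathfrak c$ is an acyclic complex. Let $i:\fm\to\g$ be the inclusion, and let $r$ be a homotopy inverse of $ji$. Extend these homomorphisms to $R$. Then $\psi=r\varphi i$ is a quasi-isomorphism of $\fm_R$, hence an automorphism. For $A=\psi\oplus\id$, the homomorphism $jAi=(jir)\varphi i$ is homotopic to $\varphi i$. Since $\cL C(i)$ is a quasi-isomorphism of cofibrant dg Lie algebras, $jA$ is homotopic to $\varphi$.
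\end{proof}

It remains to remove a redundant part in the top degree. Let $\fk\subset\Lie G$ be the simplicial ideal of the elements that vanish on $F_1S$. With the notation \eqref{eq:J}, put
\[
\fii=J^{n-2}(\fk)\quad\text{for }n\ge3,\qquad \fii=0\quad\text{for }n\le2.
\]
For $n\ge3$, the complex $N\fii$ is $K\to\partial K$, where $K=N_{n-1}\fk$. It is acyclic. Indeed, a cycle in $K$ is an $(n-1)$-cycle of $\Map(S,S)$ killed by the weak equivalence $\Map(S,S)\to\Map(F_1S,S)$. So it is a boundary, and it vanishes by Lemma \ref{lem:lin}(a).

The subalgebra $\fii_m$ is stable under the adjoint action of $G_m$, and $\fii_0=0$. By Lemma \ref{lem:G}, $\exp\fii$ is a normal unipotent simplicial subgroup of $G$.

\begin{thm}\label{thm:group}
$\Aut(\g)=G/\exp\fii$ is a simplicial algebraic group with the following properties.
\begin{enumerate}
\item[\rm(a)] Its group of vertices is $\Aut_0(\g)$, and $N_k\Aut(\g)=1$ for $k\ge n$. The $m$-simplices with trivial vertices form a unipotent group.
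\item[\rm(b)] For every $R$, there is a zigzag of weak equivalences of simplicial monoids between $\Aut(\g)(R)$ and $\hAut(\g_R)$. It is natural in $R$ and compatible with the maps from $\Aut_0(\g)(R)$.
\end{enumerate}
Its real points form a strict Lie $n$-group, which we call the {\bf automorphism $n$-group} of $\g$ and also denote by $\Aut(\g)$.
\end{thm}
\begin{proof}
The map $G(R)\to\Aut(\g)(R)$ is levelwise onto, hence onto on Moore complexes, and it is bijective on vertices. So (a) follows from Lemma \ref{lem:G}. Its kernel is isomorphic to $\fii_R$ as a simplicial set, so it is a weak equivalence.

The simplicial set $G(R)$ is the full subcomplex of the Kan complex $E(R)$ on a set of vertices. Its inclusion into the union of the components that it meets is therefore a weak equivalence. By Lemmas \ref{lem:tower} and \ref{lem:pi0}, $G(R)$ maps by a weak equivalence to the submonoid of weak equivalences in $\End(S_R)$. So does $\hAut(\g_R)$, which proves (b).
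\end{proof}

Taking $R=C^\infty(U)$, we see that smooth maps from a manifold $U$ to $\Aut(\g)$ model the smooth families of homotopy automorphisms parametrized by $U$.

\section{The integration of the Lie $n$-algebra $\Der(\g)$}

We now compute the differentiation of the automorphism $n$-group.

\begin{thm}\label{thm:main}
For every Lie $n$-algebra $\g$, there are canonical quasi-isomorphisms of dg Lie algebras
\[
\Der(\g)\twoheadleftarrow\fe\hookrightarrow N\Lie\Aut(\g).
\]
Both maps are the identity of $\Der_0(\g)$ in degree $0$, and both are bijective in degree $n-1$. If $n\le3$, both are isomorphisms, so that the differentiation of $\Aut(\g)$ is $\Der(\g)$.
\end{thm}

The proof has three steps. In the first two, both sides are compared with the complex
\[
\cD=\tau\{\text{derivations }M\to NS\text{ along }\eta\text{ that preserve the filtration}\}.
\]
The third uses a fibre product, a standard device for comparing Lie algebras of derivations; compare \cite[Section 8]{Hin}. Let $\cD^p$ be defined like $\cD$, with $M^p$ in place of $M$. Derivations of degree $\ge-1$ vanish on $P^p$ for $p>n+1$, so $\cD=\cD^{n+1}$.

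\medskip\noindent$\bullet$ Step 1: We compare the Lie algebra of $G$ with $\cD$.

Let $\fd$ be the simplicial Lie algebra of families of derivations of $S$ that preserve the filtration and are special on every $V^p$. Taking $R=\R[\epsilon]/(\epsilon^2)$ shows that $\Lie G$ consists of the simplices of $\fd$ with vertices in $\Der_0(\g)$. Thus the inclusion $N\Lie G\subset N\fd$ is bijective on $H_k$ for $k\ge1$ and injective on $H_0$.

Applying $N$ to $\fd\ltimes S$ gives an action $\phi\mapsto\phi_*$ of the dg Lie algebra $N\fd$ on $NS$ by derivations. Define a chain map
\[
\varrho:N\fd\longrightarrow\cD,\qquad\varrho(\phi)=\phi_*\circ\eta.
\]

\begin{lem}\label{lem:rho}
$\varrho$ is a surjective quasi-isomorphism, and it is bijective in degree $0$.
\end{lem}
\begin{proof}
Let $\fd^p$ consist of the filtered families of derivations $\tS^p\to S$ along the projection that induce special families $W^q\to V^q$ for $q\le p$. Then $\fd^{n+1}=\fd$, and the same formula defines $\varrho^p:N\fd^p\to\cD^p$. This map is bijective in degree $0$, by the adjunction $(N^*,N)$ applied to $S\otimes\R[\epsilon]/(\epsilon^2)$.

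Like homomorphisms, derivations are freely determined on generators, and filtered ones respect $D_p$. So the argument of Lemma \ref{lem:tower} applies without change, and shows that $\fd^p\to\fd^{p-1}$ is a Kan fibration with kernel $T^p$. For $k\ge1$, we get a commutative diagram with exact rows:
\[
\begin{array}{ccccccccc}
0&\to&N_kT^p&\to&N_k\fd^p&\to&N_k\fd^{p-1}&\to&0\\
&&\downarrow{\scriptstyle\rho}&&\downarrow{\scriptstyle\varrho^p}&&\downarrow{\scriptstyle\varrho^{p-1}}\\
0&\to&\Hom(P^p,NF_pS)_k&\to&\cD^p_k&\to&\cD^{p-1}_k&\to&0.
\end{array}
\]
By \eqref{eq:Tp} and Lemma \ref{lem:lin}(b), the map $\rho:NT^p\to\tau\Hom(P^p,NF_pS)$ is a surjective quasi-isomorphism, bijective in degree $0$. By induction, $\varrho^p$ is onto, and there is an exact sequence
\[
0\to\ker(\rho|_{NT^p})\to\ker\varrho^p\to\ker\varrho^{p-1}\to0.
\]
Exactness in positive degrees is the snake lemma, and all three terms vanish in degree $0$. By induction again, $\ker\varrho^p$ is acyclic.
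\end{proof}

\noindent$\bullet$ Step 2: We compare $\Der(\g)$ with $\cD$.

A coderivation $X$ of $C(\g)$ induces a filtered derivation $\cL X$ of $M$, and $X\mapsto\cL X$ is a map of dg Lie algebras. Put $\iota(X)=\eta\circ\cL X$.

\begin{lem}\label{lem:iota}
$\iota:\Der(\g)\to\cD$ is an injective quasi-isomorphism.
\end{lem}
\begin{proof}
Before truncation, $\iota$ is a map
\[
\prod_p\Hom(P^p,\g)\longrightarrow\prod_p\Hom(P^p,NF_pS).
\]
Filter both sides by the subcomplexes of maps that vanish on $P^1,\dots,P^{p-1}$. We may divide by the step $p=n+2$, which lies in degrees $\le-2$, so the filtrations are finite. If the Taylor coefficients of $X$ vanish in arity $<p$, then $X$ vanishes on words of length $<p$, and on words of length $p$ it equals its $p$-th coefficient. Hence $\iota$ respects the filtrations. On the $p$-th quotients it is the map of complexes $\Hom(P^p,\g)\to\Hom(P^p,NF_pS)$ induced by $\g=NF_1S\subset NF_pS$. This is an injective quasi-isomorphism by Lemma \ref{lem:S}(b).
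\end{proof}

\noindent$\bullet$ Step 3: We construct $\fe$. Put
\[
\fe'=\{(X,\phi)\in\Der(\g)\times N\fd\mid\eta\circ\cL X=\phi_*\circ\eta\}.
\]
The defining equation is preserved by commutators, so $\fe'$ is a dg Lie subalgebra of the product. As a complex, it is the fibre product of $\iota$ and $\varrho$. By Lemma \ref{lem:rho}, $\fe'\to\Der(\g)$ is a surjective quasi-isomorphism, bijective in degree $0$. By both lemmas, $\fe'\to N\fd$ is then an injective quasi-isomorphism.

For $(X,\phi)\in\fe'_0$, the element $\phi$ is the derivation of $S$ induced by $X$. So $\fe'$ lands in $N\Lie G$. By the first paragraph of Step 1, the inclusion $\fe'\subset N\Lie G$ is a quasi-isomorphism. For $n\le2$, we take $\fe=\fe'$.

For $n\ge3$, let $\fe$ be the image of $\fe'$ in $N\Lie\Aut(\g)=(N\Lie G)/(K\oplus\partial K)$. Restriction to $\g=NF_1S$ defines a map
\[
\lambda:N_{n-1}\Lie G\longrightarrow\Hom(\g_0,\g_{n-1})=\Der_{n-1}(\g),\qquad\phi\longmapsto\phi_*|_\g.
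\]
On $\fe'_{n-1}$ it agrees with the first projection. Its kernel is $K$ by Lemma \ref{lem:lin}(b), because $\phi$ is special on $F_1S=V^1$.

Suppose that $\kappa\in K$ and $\partial\kappa\in\fe'$. Then $\kappa$ is a cycle of top degree in the acyclic complex $(N\Lie G)/\fe'$, so $\kappa\in\fe'$. Hence the kernel of $\fe'\to\fe$ is $K'\oplus\partial K'$, where $K'=K\cap\fe'$. This kernel is acyclic, and it maps to zero in $\Der(\g)$. We obtain the two quasi-isomorphisms of the theorem. In degree $n-1$, the maps
\[
\fe_{n-1}\longrightarrow N_{n-1}\Lie\Aut(\g)\xrightarrow{\ \lambda\ }\Der_{n-1}(\g)
\]
are injective and their composite is onto, so both are bijective.

Finally, let $n\le3$. The kernel of $\fe\to\Der(\g)$ and the cokernel of $\fe\to N\Lie\Aut(\g)$ are acyclic and concentrated in degree $1$, so they vanish. Theorem \ref{thm:main} is proved.\qed

\begin{cor}
For $n=3$, $\Der(\g)$ is the differentiation of a $2$-crossed module of Lie groups with base $\Aut_0(\g)$. For $n=2$, $\Aut(\g)$ is the automorphism $2$-group of \cite{LLS}.
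\end{cor}
\begin{proof}
Only the case $n=2$ needs an argument. A special $1$-simplex $f$ of $\Map(\Gamma\g,\Gamma\g)$ with $d_1f=\id$ is a map $\Theta:\g_0\to\g_1$. Its other vertex is $(\id+d\Theta,\id+\Theta d)$, where $d$ is the differential of $\g$. The cup product is $\Theta+\Theta'+\Theta d\Theta'$. The invertible such simplices form the group $\Aut^{-1}(\g)$ of \cite{LLS}, which is Zariski open in $\Hom(\g_0,\g_1)$ and so Zariski connected.

Restriction to $F_1S$ is an $\Aut_0(\g)$-equivariant homomorphism $N_1\Aut(\g)\to\Aut^{-1}(\g)$. By Theorem \ref{thm:main}, it is bijective on Lie algebras. Its kernel is thus finite, and it is unipotent by Lemma \ref{lem:G}, hence trivial. So this homomorphism is an isomorphism. The two boundary maps to $\Aut_0(\g)$ are algebraic homomorphisms from a connected group with the same differential, so they agree.
\end{proof}

\section{Strict integrations and weak integrations}

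\subsection{An obstruction for $n\ge4$}

Let $\g$ be the graded Lie algebra with $\dim\g_0=\dim\g_1=2$ and $\dim\g_2=\dim\g_3=1$ whose Chevalley--Eilenberg algebra has generators and differential
\[
x_1,x_2\ (\text{degree }1),\quad y_1,y_2\ (\text{degree }2),\quad z\ (\text{degree }3),\quad t\ (\text{degree }4),\qquad Q=y_1y_2\,\partial_z.
\]
It is a Lie $n$-algebra for every $n\ge4$.

\begin{thm}\label{thm:no}
For this $\g$, no simplicial Lie group has differentiation isomorphic to the dg Lie algebra $\Der(\g)$.

More precisely, let $\fs$ be a simplicial Lie algebra with $\fs_0=\Der_0(\g)$. If $N\fs$ and $\Der(\g)$ are joined by a zigzag of quasi-isomorphisms of dg Lie algebras under $\Der_0(\g)$, then $\dim N\fs>\dim\Der(\g)$.
\end{thm}

The proof uses a triple product. Let $L$ be a non-negatively graded dg Lie algebra, and let $a_1,a_2,a_3\in L_0$ be commuting boundaries. Write $a\cdot u=[a,u]$. For $u_i\in L_1$ with $\partial u_i=a_i$, put
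\[
\omega(u_1,u_2,u_3)=\sum_{\sigma\in S_3}\sgn(\sigma)\,[a_{\sigma(1)}\cdot u_{\sigma(2)},u_{\sigma(3)}]\in L_2.
\]

\begin{lem}\label{lem:omega}
The element $\omega$ is a cycle. The set $\langle a_1,a_2,a_3\rangle\subset H_2(L)$ of its classes, for all choices of the $u_i$, is preserved by quasi-isomorphisms.
\end{lem}
\begin{proof}
Each $a_i\cdot u_j$ is a cycle. So $\partial\omega=\sum\sgn(\sigma)\,a_{\sigma(3)}\cdot a_{\sigma(1)}\cdot u_{\sigma(2)}$, which vanishes because the $a_i$ commute. Replacing $u_1$ by $u_1+\partial e$ changes $\omega$ by
\[
-[a_2\cdot\partial e,u_3]+[a_3\cdot\partial e,u_2]+[a_2\cdot u_3-a_3\cdot u_2,\partial e].
\]
The last term is a boundary. Modulo boundaries, the first two give $-a_3\cdot a_2\cdot e+a_2\cdot a_3\cdot e=0$. The same holds for $u_2$ and $u_3$. The choices of $u_i$ modulo boundaries form a torsor under $H_1(L)$, so a quasi-isomorphism is bijective on them.
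\end{proof}

For a simplicial Lie algebra $\fs$, the {\bf Peiffer pairing} of $u,v\in N_1\fs$ is
\[
\{u,v\}=[s_1u-s_0u,s_0v]\in N_2\fs.
\]
It is $\fs_0$-equivariant, and $\partial\{u,v\}=\llbracket\partial u,v\rrbracket-[u,v]$.

\begin{lem}\label{lem:peiffer}
Let $u,v,w\in N_1\fs$. If the Peiffer pairing vanishes on all six ordered pairs formed from two of them, then $\llbracket\llbracket\partial u,v\rrbracket,w\rrbracket=0$.
\end{lem}
\begin{proof}
The hypothesis gives $\llbracket\partial u,v\rrbracket=[u,v]$, and $[s_1p,s_0q]=s_0[p,q]$ for each of the six pairs $(p,q)$. By the Jacobi identity, $[s_1p,s_0[q,r]]=s_0[p,[q,r]]$ for every ordering $(p,q,r)$ of $u,v,w$. By \eqref{eq:shuffle},
\begin{align*}
\llbracket[u,v],w\rrbracket
&=[s_1u,[s_1v,s_0w]]-[s_1v,[s_1u,s_0w]]+[s_1w,s_0[u,v]]\\
&=s_0\big([u,[v,w]]-[v,[u,w]]+[w,[u,v]]\big)=0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
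By duality, we regard elements of $\Der_k(\g)$ as polynomial vector fields without constant term that lower the degree by $k$. With $i,j\in\{1,2\}$, the positive degrees have the bases
\begin{align*}
\Der_1&:\quad x_i\partial_{y_j},\ \ z\partial_t,\ \ y_i\partial_z,\ \ x_1x_2\partial_z,\ \ x_iy_j\partial_t;\\
\Der_2&:\quad x_i\partial_z,\ \ y_i\partial_t,\ \ x_1x_2\partial_t;\\
\Der_3&:\quad x_i\partial_t.
\end{align*}
Let $\fa$ be the space of fields $f(x,y)\partial_z+f'(x,y)\partial_t$. It is abelian, it is normalized by $\Der_1$, and it contains $Q$, $\Der_2$ and $\Der_3$. So $\partial=[Q,\cdot]$ vanishes in degrees $\ge2$. The five fields $x_i\partial_{y_j}$ and $z\partial_t$ have linearly independent boundaries, so all cycles of degree $1$ lie in $\fa$.

Take $u_1=x_1\partial_{y_1}$, $u_2=x_2\partial_{y_2}$ and $u_3=z\partial_t$. Their boundaries
\[
a_1=x_1y_2\partial_z,\qquad a_2=x_2y_1\partial_z,\qquad a_3=y_1y_2\partial_t
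\]
lie in $\fa$, so they commute. The $u_i$ are odd and $[u_i,u_j]=0$, so $[[[Q,u_i],u_j],u_k]$ is alternating in $i,j,k$. Hence
\[
\omega(u_1,u_2,u_3)=6\,[[a_1,u_2],u_3]=6\,[x_1x_2\partial_z,z\partial_t]=6\,x_1x_2\partial_t,
\]
which is nonzero in homology. Adding elements of $\fa$ to the $u_i$ does not change $\omega$. Therefore
\begin{equation}\label{eq:nonzero}
0\notin\langle a_1,a_2,a_3\rangle.
\end{equation}

Now let $\fs$ be as in the statement, and suppose that $\dim N\fs\le\dim\Der(\g)$. The two complexes have the same homology and the same degree $0$ part, so
\[
\dim N\fs=\dim\Der(\g)+2\sum_{k\ge1}\dim B_k\fs.
\]
Thus $B_k\fs=0$ for $k\ge1$, and $N_2\fs=H_2(N\fs)\cong\Der_2(\g)$ as $\Der_0(\g)$-modules. The element
\[
h=x_1\partial_{x_1}+x_2\partial_{x_2}-y_1\partial_{y_1}-y_2\partial_{y_2}-2z\partial_z\in\Der_0(\g)
\]
acts on $\Der_2(\g)$ with eigenvalues $3,-1,2$, and on $a_1,a_2,a_3$ with eigenvalues $2,2,-2$.

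Choose $v_1,v_2,v_3\in N_1\fs$ with $\partial v_i=a_i$, lying in the generalized eigenspaces of $h$ for $2,2,-2$. For $i\ne j$, the pairing $\{v_i,v_j\}\in N_2\fs$ has generalized eigenvalue $4$ or $0$, so it vanishes. By Lemma \ref{lem:peiffer}, $\omega(v_1,v_2,v_3)=0$ in $N\fs$. This contradicts \eqref{eq:nonzero} and Lemma \ref{lem:omega}. The second assertion is proved, and the first follows from it.
\end{proof}

\subsection{Weak integration}

A {\bf weak Lie $n$-group} \cite{Hen} is a simplicial manifold $\cX$, with $\cX_0$ a point, whose horn maps $\cX_k\to\Lambda^k_j(\cX)$ are surjective submersions for all $k\ge1$ and diffeomorphisms for $k>n$. The classifying space $\Wb H$ of a strict Lie $n$-group $H$ is an example, and its horn maps have global smooth sections.

We use the differentiation functor $\Diff$ from finite-dimensional weak Lie $n$-groups to Lie $n$-algebras \cite[Theorem 4.1]{Rog}; see also \cite{CdH,Jur}. We need two of its properties. The underlying complex of $\Diff\cX$ is naturally the Moore complex of the tangent space of $\cX$ at the base point, shifted down by one. Also, $\Diff\Wb H\cong N\Lie H$.

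\begin{thm}\label{thm:weak}
For every Lie $n$-algebra $\g$, there is a weak Lie $n$-group $\cX\subset\Wb\Aut(\g)$ such that:
\begin{enumerate}
\item[\rm(a)] $\cX_1=\Aut_0(\g)$;
\item[\rm(b)] $C^\infty(U,\cX)\to C^\infty(U,\Wb\Aut(\g))$ is a weak equivalence for every manifold $U$;
\item[\rm(c)] $\Diff\cX$ and $\Der(\g)$ are isomorphic Lie $n$-algebras.
\end{enumerate}
\end{thm}

The proof adapts the construction of minimal Kan subcomplexes. A related smooth version of that construction is developed in \cite{RW}.

\begin{proof}
Write $H=\Aut(\g)$ and $\cY=\Wb H$. Thus $\cY_k=H_{k-1}\times\cY_{k-1}$, the group $H_{k-1}$ acts on $\cY_k$ by left multiplication on the first factor, and for $k\ge2$,
\[
d_0(g,y)=y,\qquad d_1(g,y)=(d_0g)\cdot y,\qquad d_i(g,y)=(d_{i-1}g,d_{i-1}y)\quad(i\ge2).
\]
For $m\ge1$, put $\fb_m=B_m\Lie H$ and $B_m=B_mH$. The subgroups $\bigcap_{i\ne l}\ker d_i$ of $H_{m+1}$ are unipotent by Theorem \ref{thm:group}(a). So $B_m=\exp\fb_m$ is closed and contractible. Moreover, each surjection $d_l:\bigcap_{i\ne l}\ker d_i\to B_m$ has a smooth section $\sigma_l$ with $\sigma_l(1)=1$, obtained from a linear section on Lie algebras. The action of $B_m$ on $\cY_{m+1}$ preserves all faces.

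\medskip\noindent$\bullet$ Step 1: There are smooth $B_m$-equivariant maps $c_{m+1}:\cY_{m+1}\to B_m$ that equal $1$ on degenerate simplices.

The principal bundle $H_m\to B_m\backslash H_m$ is trivial, which gives an equivariant map $c':\cY_{m+1}\to B_m$. Apply the Dold--Kan decomposition to the cosimplicial vector space $C^\infty(\cY_\bullet,\fb_m)$. It gives $\log c'=\nu+\mu$, where $\nu$ vanishes on degenerate simplices and $\mu$ is a sum of functions that factor through face maps. Then $\mu$ is $B_m$-invariant, and $c_{m+1}=c'\exp(-\mu)$ has the required properties.

\medskip\noindent$\bullet$ Step 2: We define $\cX$.

By Theorem \ref{thm:main}, $\dim\partial\Der_{m+1}(\g)\le\dim\partial\fe_{m+1}\le\dim\fb_m$. Choose subspaces $\fb'_m\subset\fb_m$ of dimension $\dim\partial\Der_{m+1}(\g)$. Let $L$ be the simplicial vector space of normalized cochains
\[
L_k=\bigoplus_{m\ge1}C^{m+1}(\Delta^k;\fb_m/\fb'_m).
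\]
Its Moore complex is acyclic, with one copy of $\fb_m/\fb'_m$ in each of the degrees $m+1$ and $m+2$. The normalized cochains $\log c_{m+1}$ define a smooth simplicial map $c:\cY\to L$. Put $\cX=c^{-1}(0)$.

We claim that the relative horn maps of $c$ are surjective submersions with global sections. Only two nondegenerate simplices of $\Delta^k$ lie outside $\Lambda^k_j$. So it is enough to prove the claim for the maps
\begin{equation}\label{eq:horn}
\cY_k\longrightarrow\Lambda^k_j(\cY)\times B_{k-2}\times B_{k-1},\qquad y\longmapsto\big(y|_{\Lambda^k_j},\,c_{k-1}(d_jy),\,c_k(y)\big),
\end{equation}
where factors $B_m$ with $m\le0$ are omitted. For $k\ge3$ and $b\in B_{k-2}$, consider the transformation of $\cY_k$ given by
\[
y\longmapsto\sigma_{j-1}(b)\cdot y\quad\text{if }j\ge1,\qquad (g,y')\longmapsto(g\,\sigma_0(b)^{-1},\,b\cdot y')\quad\text{if }j=0.
\]
It preserves the horn and multiplies the $j$-th face by $b$.

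Start with any local or global section of $\cY_k\to\Lambda^k_j(\cY)$. This transformation lets us prescribe the second component of \eqref{eq:horn}. The action of $B_{k-1}$ then lets us prescribe the third, without changing the first two. The result is a smooth section of \eqref{eq:horn} passing through every point of the original section. This proves the claim.

Simplices and horns are built from a vertex by successively filling horns. As in \cite[Section 2]{Hen}, the claim therefore implies that each $\cY_k\to L_k$ is a submersion, and that $\cX$ is a simplicial manifold whose horn maps are surjective submersions. They are injective for $k>n$, because those of $\cY$ are. So $\cX$ is a weak Lie $n$-group. Since $L_1=0$, we get (a). The global sections show that $C^\infty(U,\cY)\to C^\infty(U,L)$ is a Kan fibration. Its base is contractible, which gives (b).

\medskip\noindent$\bullet$ Step 3: We differentiate $\cX$.

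The complex $\Diff\cX$ is the kernel of a surjection from $N\Lie H$ to the shift of $NL$. So $\Diff\cX\to\Diff\cY$ is a quasi-isomorphism. By Theorem \ref{thm:main}, $\Diff\cX$ and $\Der(\g)$ have isomorphic minimal models.

Let $b_i$ and $b'_i$ be the dimensions of the spaces of boundaries of degree $i$ in $N\Lie H$ and in $\Der(\g)$, and let $h_i=\dim H_i(\Der(\g))$. We have $b_0=b'_0$, and so
\[
\dim(\Diff\cX)_i=(h_i+b_i+b_{i-1})-(b_i-b'_i)-(b_{i-1}-b'_{i-1})=\dim\Der_i(\g).
\]
Thus the acyclic summands in the minimal model theorem are isomorphic as well. This proves (c).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} J. C. Baez and A. S. Crans, Higher-dimensional algebra VI: Lie 2-algebras, \emph{Theory Appl. Categ.} 12 (2004), 492--538.
\bibitem{BZ} A. Berglund and T. Zeman, Algebraic models for classifying spaces of fibrations, \emph{Geom. Topol.} 29 (2025), 3567--3634.
\bibitem{CdH} A. Cabrera and M. del Hoyo, Geometric differentiation of simplicial manifolds, arXiv:2602.09885.
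\bibitem{Con} D. Conduch\'e, Modules crois\'es g\'en\'eralis\'es de longueur 2, \emph{J. Pure Appl. Algebra} 34 (1984), 155--178.
\bibitem{DL} M. Doubek and T. Lada, Homotopy derivations, \emph{J. Homotopy Relat. Struct.} 11 (2016), 599--630.
\bibitem{FFM} Y. F\'elix, M. Fuentes and A. Murillo, Lie models of homotopy automorphism monoids and classifying fibrations, arXiv:2103.06543.
\bibitem{GY} G. Ginot and S. Yalin, Derived deformation theory of algebraic structures, arXiv:1910.07255.
\bibitem{GJ} P. G. Goerss and J. F. Jardine, \emph{Simplicial Homotopy Theory}, Birkh\"auser, 1999.
\bibitem{Hen} A. Henriques, Integrating $L_\infty$-algebras, \emph{Compos. Math.} 144 (2008), 1017--1045.
\bibitem{Hin} V. Hinich, Homological algebra of homotopy algebras, \emph{Comm. Algebra} 25 (1997), 3291--3323.
\bibitem{JKPS} B. Jubin, A. Kotov, N. Poncin and V. Salnikov, Differential graded Lie groups and their differential graded Lie algebras, arXiv:1906.09630.
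\bibitem{Jur} B. Jur\v{c}o, From simplicial Lie algebras and hypercrossed complexes to differential graded Lie algebras via 1-jets, arXiv:1110.0815.
\bibitem{Kon} M. Kontsevich, Deformation quantization of Poisson manifolds, \emph{Lett. Math. Phys.} 66 (2003), 157--216.
\bibitem{LLS} H. Lang, Z. Liu and Y. Sheng, Integration of derivations for Lie 2-algebras, arXiv:1505.00403.
\bibitem{LV} J.-L. Loday and B. Vallette, \emph{Algebraic Operads}, Springer, 2012.
\bibitem{Qui} D. Quillen, Rational homotopy theory, \emph{Ann. of Math.} 90 (1969), 205--295.
\bibitem{Rog} C. L. Rogers, Higher differentiation via higher formal groupoids, arXiv:2512.12979.
\bibitem{RW} C. L. Rogers and J. Wolfson, Lie's third theorem for Lie $\infty$-algebras, arXiv:2409.08957.
\bibitem{SS} S. Schwede and B. Shipley, Equivalences of monoidal model categories, \emph{Algebr. Geom. Topol.} 3 (2003), 287--334.
\bibitem{Sul} D. Sullivan, Infinitesimal computations in topology, \emph{Publ. Math. IH\'ES} 47 (1977), 269--331.
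\bibitem{Zuc} R. Zucchini, AKSZ models of semistrict higher gauge theory, arXiv:1112.2819.
\end{thebibliography}

\end{document}
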